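\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HP}{\mathbb HP}
\newcommand{\T}{\mathcal T}
\newcommand{\map}{\operatorname{map}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Homogeneous Spaces of Finite Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the dualizing spectrum of a finite loop space comes from a
stable vector bundle over each finite part of the classifying space.

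As an application, every simply connected homogeneous space $G/H$ of finite
loop spaces is homotopy equivalent to a closed PL manifold which is smooth
away from one point. In contrast with the case of $G$ itself, there need not
be a smooth manifold in its homotopy type.
\end{abstract}
\maketitle

\section{Introduction}

A closed subgroup $H$ of a compact Lie group $G$ determines a closed smooth
manifold $G/H$, whose tangent bundle is made from the two adjoint
representations. The homotopy type of this manifold can be read off from
the fibration
$$
G/H \to BH \to BG .
$$
The fibration still makes sense when $G$ and $H$ are only \emph{finite loop
spaces}, that is, topological groups having the homotopy type of finite
complexes. If its fiber is finitely dominated, the fiber is called a
\emph{homogeneous space}. It satisfies Poincar\'e duality, and one would
like to know whether it is a manifold.

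Finite loop spaces are much more plentiful than Lie groups. Rector found
uncountably many on the homotopy type of $S^3$ \cite{Rector}, and there are
examples which differ from every Lie group even rationally \cite{ABGP}.
Nevertheless, Bauer, Kitchloo, Notbohm and Pedersen proved that each of them
is homotopy equivalent to a closed parallelizable manifold \cite{BKNP}.
This answered a question of Browder in the case of loop spaces, and it
settles our problem when $H$ is trivial.

For general $H$ there is a new difficulty. The Spivak fibration is no longer
trivial, and surgery cannot begin until it has been reduced to a bundle.
Already among complexes with three cells such a reduction may fail to exist
(see \cite{Klein_examples} for a recent account). A finite loop space has no
Lie algebra to supply one. What it does have is the dualizing spectrum $D_G$
of Klein \cite{Klein_I}, \cite{Klein_II}, a stable sphere with $G$-action
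which in the Lie case is the compactified adjoint representation.
We will show that this sphere is linear enough for the purposes of surgery.

Our results apply equally to \emph{biquotients}, in which $H$ acts on $G$
from both sides (see \S2).

\begin{bigthm}[Reduction]\label{A}
Let $X$ be a homogeneous space, or more generally a biquotient, of finite
loop spaces. Then the Spivak fibration of $X$ is the spherical fibration of
a stable vector bundle.
\end{bigthm}

\begin{bigthm}[Realization]\label{B}
Let $X$ be a simply connected biquotient of $G$ by $H$, of formal dimension
$n$. Then $X$ is homotopy equivalent to a closed PL manifold which is smooth
in the complement of one point.

The manifold can be taken to be smooth if $n\le 4$, if $n$ is odd, or if $n$
is divisible by four and $\rank H\ne \rank G$.
\end{bigthm}

The singular point cannot be removed in general.

\begin{bigthm}[Non-smoothability]\label{C}
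There are simply connected finite loop spaces $H$ and $G$, and a homogeneous
space $G/H$ of dimension $8$, which is not homotopy equivalent to any closed
smooth manifold.
\end{bigthm}

Theorem \ref{A} rests on the next result, which says that a $p$-compact group
has an adjoint representation as far as its finite $p$-subgroups can tell.
The proof does not use the classification of $p$-compact groups.

\begin{bigthm}[Linearity]\label{D}
Let $\Gamma$ be a $p$-compact group, $P$ a finite $p$-group and
$\rho\colon BP\to B\Gamma$ a map. There is a real representation $V$ of $P$
such that
$$
\dim V^Q=\dim C_\Gamma(Q)\qquad\text{for every subgroup } Q\subset P,
$$
and such that $\rho^*D_\Gamma$ is equivalent, as a spectrum with $P$-action,
to the $p$-completion of $S^V$.
\end{bigthm}

\begin{rem}
Two questions are left open. We do not decide whether the singular point can
be removed when $n\equiv 2 \bmod 4$, where the obstruction is an Arf
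invariant. Nor do we compute the finiteness and surgery obstructions when
$\pi_1X$ is nontrivial; in that case we show only that
$X\times S^2\times S^3$ has the homotopy type of a closed smooth manifold
(\ref{product}). In particular, Theorem \ref{B} does not contain the theorem
of \cite{BKNP}.
\end{rem}

\begin{rem}
The duality statements of \S3 are essentially known. They are due to Klein
\cite{Klein_I}, Bauer \cite{Bauer} and Rognes \cite{Rognes}, and we recall the
proofs in order to keep track of the actions. Bauer and Castellana
\cite{BC} study unstable models for $D_\Gamma$.

The idea of linearizing a spherical fibration over $BP$ by way of the
dimensions of its homotopy fixed sets comes from the work of Grodal and Smith
on homotopy actions on spheres. It requires an unstable fibration, whereas
$D_\Gamma$ is defined only stably. We bridge this gap by splitting $D_\Gamma$
off the conjugation action on $\Gamma$ and applying the Segal conjecture.
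The example in Theorem \ref{C} combines Rector's method of mixing with the
integrality argument of Eells and Kuiper \cite{EK}.
\end{rem}

\begin{out}
Definitions and quoted results are collected in \S2. In \S3 the Spivak
fibration of a biquotient is expressed through dualizing spectra.
Theorem \ref{D} is proved in \S4, and Theorems \ref{A}, \ref{B} and \ref{C}
in \S\S5--7. The appendix, \S8, establishes a finiteness criterion for
actions of $p$-groups which is needed in \S4.
\end{out}

\section{Language}

All constructions are understood in the derived sense. We write $S$ for the
sphere spectrum, $S[Y]$ for $\Sigma^\infty Y_+$, and $E^\vee$ for the dual of
$E$. A spectrum with $G$-action is the same thing as a fibered spectrum over
$BG$. A space is \emph{$\F_p$-finite} if its total mod $p$ homology is finite.

\subsection*{Biquotients}
Finite loop spaces are not assumed to be connected. If $G_0$ is the identity
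component of $G$, then $H^*(BG_0;\Q)$ is a polynomial algebra on generators
of even degree. Their number is the \emph{rank} of $G$.

The group $G\times G$ acts on $G$ by $(a,b)g=agb^{-1}$. Let $H$ be a second
finite loop space and let $BH\to BG\times BG$ be a map. After changing
models we may assume that it is induced by a homomorphism. We call the Borel
construction
$$
X=G_{hH}
$$
a \emph{biquotient} if it is connected and finitely dominated. When $H$ maps
into $1\times G$, this is the homogeneous space $G/H$. (Connectedness is no
restriction, since each component of $G/H$ is again a homogeneous space.)

\subsection*{Spherical fibrations}
Let $X$ be a Poincar\'e space of dimension $n$. Its Spivak fibration is
characterized as the stable spherical fibration $\nu$, with fiber $S^{-n}$,
which admits a map $S\to X^\nu$ whose Hurewicz image is a fundamental class
\cite{Spivak}, \cite{Wall_PD}.

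Let $BF$ classify stable spherical fibrations of dimension zero. There is a
fibration of infinite loop spaces \cite{BV}
$$
BO\to BF\to B(F/O)=\Omega^\infty h ,
$$
in which $h$ is a connective spectrum with finitely generated homotopy
groups. A stable spherical fibration $\xi$ over $K$ therefore has an
obstruction $o(\xi)\in h^0(K)$. It is additive in $\xi$, and it is zero
exactly when $\xi$ comes from a stable vector bundle.

\subsection*{$p$-compact groups}
A \emph{$p$-compact group} is an $\F_p$-finite loop space $\Gamma$ for which
$B\Gamma$ is $p$-complete. The space $\Gamma$ is then $p$-complete as well.
Its \emph{dimension} is the top degree of its mod $p$ homology. If $G$ is a
finite loop space and $\pi_0G$ is a $p$-group, then
$\Gamma=\Omega(BG^\wedge_p)$ is a $p$-compact group, and $G\to\Gamma$ is a mod
$p$ homology equivalence.

\begin{thm}[Dwyer--Wilkerson {\cite[\S\S2, 4--6]{DW}}]\label{DW}\
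\begin{enumerate}
\item If $Q$ is a finite $p$-group and $\rho\colon BQ\to B\Gamma$ is a map,
then the centralizer $C_\Gamma(Q)=\Omega_\rho\map(BQ,B\Gamma)$ is a
$p$-compact group.
\item Let a group $C$ of order $p$ act on an $\F_p$-finite space $Y$, and
assume that $Y$ and $Y^{hC}$ are $p$-complete. Then the pair
$(Y_{hC},BC\times Y^{hC})$ has finite total mod $p$ homology.
\item There is a map $BN\to B\Gamma$ whose homotopy fiber is $\F_p$-finite of
Euler characteristic prime to $p$, together with an increasing sequence of
finite $p$-groups $P_j$ and a m[]od $p$ homology equivalence
$\operatorname{hocolim}_j BP_j\to BN$.
\end{enumerate}
\end{thm}

A fibration $E\to B$ with $\F_p$-finite fiber has a $p$-complete transfer.
Its composite with the projection multiplies mod $p$ homology by the Euler
characteristic of the fiber \cite{Dwyer}. When that number is prime to $p$,
it follows that $S[E]\to S[B]$ has a section after $p$-completion.

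\subsection*{Equivariant spectra}
Let $P$ be a finite $p$-group. By a \emph{$P$-spectrum} we mean a genuine
equivariant spectrum. It has an underlying spectrum with $P$-action, and it
has geometric fixed point spectra $\Phi^Q$ for $Q\subset P$.

Let $\T$ be the thick subcategory of $P$-spectra generated by the
$p$-completions of the orbits $S[P/Q]$. It is closed under completed smash
products and duals. Its objects are bounded below, and their equivariant
homotopy groups are finitely generated $\Z_p$-modules. After completion,
$\Phi^Q$ preserves smash products and duals on $\T$. It carries $S[Y]$ to
$S[Y^Q]$.

\begin{thm}[Carlsson \cite{Carlsson}]\label{Segal}
The forgetful functor from $\T$ to spectra with $P$-action is fully faithful.
\end{thm}

This is the Segal conjecture, which says that fixed points and homotopy fixed
points agree for the $p$-completion of a finite $P$-spectrum.

Call a function on the subgroups of $P$ \emph{virtually linear} if it has the
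form $Q\mapsto\dim V^Q-\dim W^Q$ for real representations $V$ and $W$.

\begin{thm}[Dotzel--Hamrick \cite{DH}; see {\cite[III.5]{tD}}]\label{DH}\
\begin{enumerate}
\item Let $Z$ be a finite dimensional $P$-CW complex with the mod $p$ homology
of a sphere. The function which assigns to $Q$ the homological dimension of
the mod $p$ homology sphere $Z^Q$ is virtually linear.
\item A virtually linear function which is nonnegative and order reversing has
the form $Q\mapsto\dim V^Q$ for a real representation $V$.
\end{enumerate}
\end{thm}

\section{The dualizing spectrum of a finite loop space}

Let $G$ be a finite loop space. Its \emph{dualizing spectrum} is
$$
D_G=S[G]^{hG},
$$
where the homotopy fixed points are taken for left multiplication. Right
multiplication gives $D_G$ a $G$-action.

\begin{prop}[cf.\ \cite{Bauer}, \cite{Rognes}]\label{selfdual}
There is an equivalence of spectra with $(G\times G)$-action
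$$
S[G]\simeq S[G]^\vee\wedge D_G ,
$$
where $G\times G$ acts on $D_G$ through its second factor.
\end{prop}

\begin{proof}
Give $S[G]^\vee\wedge S[G]$ three commuting actions of $G$, as follows.
The first is left multiplication on $S[G]$. The second is right translation
on $S[G]^\vee$. In the third, $b\in G$ acts by left translation on
$S[G]^\vee$ and by $g\mapsto gb^{-1}$ on $S[G]$. Since $S[G]^\vee$ is a finite
spectrum, the homotopy fixed points of the first action are
$S[G]^\vee\wedge D_G$.

Now apply the shearing equivalence $\phi\wedge g\mapsto g\phi\wedge g$, where
$g\phi$ is the left translate. It converts the first action into the diagonal
action, leaves the second unchanged, and converts the third into right
multiplication on $S[G]$ alone. With the diagonal action,
$S[G]^\vee\wedge S[G]\simeq\map(G_+,S[G])$ is coinduced. Its homotopy fixed
points are identified with $S[G]$ by evaluation at $1$, and the two remaining
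actions become the standard action of $G\times G$.

Finally, inversion on $G$ interchanges left and right translation on
$S[G]^\vee$. This puts the equivalence in the stated form.
\end{proof}

Let $G^{\mathrm{ad}}$ denote $G$ with the conjugation action.

\begin{cor}\label{retract}
As spectra with $G$-action,
$S[G^{\mathrm{ad}}]\simeq S[G^{\mathrm{ad}}]^\vee\wedge D_G$, and $D_G$ is a
retract of $S[G^{\mathrm{ad}}]$. Unequivariantly $D_G\simeq S^{d}$, where $d$
is the formal dimension of $G$.
\end{cor}

\begin{proof}
Restrict \ref{selfdual} to the diagonal. The point $1$ is fixed by
conjugation, so $S$ is an equivariant retract of $S[G^{\mathrm{ad}}]^\vee$.
This gives the first two assertions, and shows that $D_G$ is a finite
spectrum. By the K\"unneth formula, its homology over any field is one
dimensional and lies in the top degree of the homology of $G$.
\end{proof}

For a $p$-compact group $\Gamma$, define $D_\Gamma$ by the same formula, with
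$S[\Gamma]$ replaced by its $p$-completion. The latter is dualizable as a
$p$-complete spectrum, so \ref{selfdual} and \ref{retract} hold after
completion, with the same proofs.

We regard $D_G$ as a stable spherical fibration over $BG$. A biquotient
$X=G_{hH}$ maps to $BH$, and from there to $BG$ by the second projection.

\begin{prop}\label{spivak}
A biquotient $X$ is a Poincar\'e space. Its Spivak fibration is the pullback
of $D_H\wedge D_G^{-1}$ along $X\to BH$.
\end{prop}

\begin{proof}
The space $X'=(G_0)_{hH_0}$ is a finite connected cover of $X$, and there is a
fibration $H_0\to G_0\to X'$ of connected finitely dominated spaces. Its fiber
and total space are Poincar\'e (\cite{Browder_H}, \cite{BKNP}). Hence $X'$ is
Poincar\'e of dimension $n=\dim G-\dim H$, by \cite[cor.~F]{Klein_I}.
The finitely dominated space $X$ has a finite Poincar\'e cover, so it too is
Poincar\'e.

The norm map $(D_H\wedge E)_{hH}\to E^{hH}$ is an equivalence for $E$ in the
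thick subcategory generated by $S[H]$ \cite[thm.~D]{Klein_I}. This subcategory
contains $S[G]$, because $X$ is finitely dominated. It is preserved by
smashing with $D_G^{-1}$, because $S[H]\wedge D_G^{-1}$ is a desuspension of
$S[H]$. With $\nu$ the pullback of $D_H\wedge D_G^{-1}$, we obtain
$$
S[X]^\vee\simeq (S[G]^\vee)^{hH}\simeq (S[G]\wedge D_G^{-1})^{hH}
\simeq (S[G]\wedge D_G^{-1}\wedge D_H)_{hH}=X^\nu .
$$
The unit $S\to S[X]^\vee$ generates $H_0(S[X]^\vee;\Z)\cong\Z$. So it
determines an infinite order generator of $H_n(X;\Z^w)$, where $w$ is the
orientation character of $\nu$. By duality, $w$ must be the orientation
character of $X$, and the generator is a fundamental class.
\end{proof}

\section{Proof of Theorem \ref{D}}

In this section homology has coefficients in $\F_p$. We first promote
$\rho^*D_\Gamma$ to an object of $\T$. We then find a representation with the
same fixed point dimensions, and compare the two.

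\subsection*{Lifting the dualizing spectrum}
Use $\rho$ to regard $\Gamma^{\mathrm{ad}}$ as a space with $P$-action, and
let $Y$ be a $P$-CW approximation to $\map(EP,\Gamma^{\mathrm{ad}})$.
The Borel construction of $\Gamma$ on $\Gamma^{\mathrm{ad}}$ is the free loop
space of $B\Gamma$. Taking sections over $BQ$ gives
$$
Y^Q\simeq C_\Gamma(Q).
$$
By \ref{DW}(1), this space is $\F_p$-finite and $p$-complete. Write $d(Q)$ for
its dimension.

Let $Q\subset R$ have index $p$, and put $C=R/Q$. Then
$Y^R\simeq (Y^Q)^{hC}$, so \ref{DW}(2) shows that
\begin{equation}\label{smith}
H_*\big((Y^Q)_{hC},\,BC\times Y^R\big)\quad\text{is finite.}
\end{equation}
These are the hypotheses of Proposition \ref{finite} in the appendix. We
conclude that the $p$-completion $E$ of $S[Y]$ belongs to $\T$.

By \ref{retract}, $\rho^*D_\Gamma$ is a retract of the spectrum with
$P$-action underlying $E$. By \ref{Segal}, the corresponding idempotent lifts
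to an idempotent of $E$. Let $A\in\T$ be its image. Then $A$ lifts
$\rho^*D_\Gamma$. A second application of \ref{Segal} lifts the equivalence in
\ref{retract} to an equivalence in $\T$,
$$
E\simeq E^\vee\wedge A .
$$
Applying $\Phi^Q$ and taking homology, we get
$$
H_*(Y^Q)\cong H^{-*}(Y^Q)\otimes H_*(\Phi^QA).
$$
Since $Y^Q$ is nonempty, a comparison of total dimensions and of top degrees
shows that
\begin{equation}\label{degree}
H_*(\Phi^QA)\cong\F_p,\quad\text{concentrated in degree } d(Q).
\end{equation}

\subsection*{The representation}
\begin{lem}
There is a real representation $V$ with $\dim V^Q=d(Q)$ for all $Q$.
\end{lem}

\begin{proof}
We check the hypotheses of \ref{DH}(2). Clearly $d$ is nonnegative.

The $p$-completion of $S[P/Q]$ is its smash product with the Moore spectrum of
$\Z_p$, which has cells in dimensions $0$ and $1$. The property of having a
$P$-CW structure with cells in a bounded range of dimensions is preserved by
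shifts and cofibers. It passes to retracts by the telescope construction.
Hence $A$ has this property.

Let $U$ be a large multiple of the regular representation. Then the numbers
$\dim U^Q$, and the differences $\dim U^Q-\dim U^R$ for $Q\subsetneq R$, are
large compared with the dimensions of the cells of $A$. By the equivariant
suspension theorem \cite[\S3]{Adams}, the attaching maps of $A$ become maps of
spaces after smashing with $S^U$. So $S^U\wedge A\simeq\Sigma^\infty Z$ for a
finite dimensional based $P$-CW complex $Z$. By \eqref{degree}, $Z^Q$ is a
homology sphere of dimension $d(Q)+\dim U^Q$. It follows from \ref{DH}(1) that
$d$ is virtually linear.

To see that $d$ is order reversing, it suffices to consider $Q\subset R$ of
index $p$. Put $C=R/Q$. By \eqref{smith}, the restriction map
$$
H^m((Y^Q)_{hC})\to H^m(BC\times Y^R)
$$
is onto for large $m$. Every class in the source vanishes over the
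$(m-d(Q)-1)$-skeleton of $BC$. A nonzero class in
$H^{m-d(R)}(BC)\otimes H^{d(R)}(Y^R)$ does not vanish over the
$(m-d(R))$-skeleton. Therefore $d(R)\le d(Q)$.
\end{proof}

\subsection*{The equivalence}
What remains is a $p$-adic form of the familiar classification of invertible
$P$-spectra by dimension functions (cf.\ \cite{FLM}).

Put $A_1=A\wedge S^{-V}$, and let $A_2$ be its dual in $\T$. For $i=1,2$ and
all $Q$, the homology of $\Phi^QA_i$ is $\F_p$ in degree zero. Thus $A_i/p$ is
bounded below and has connective geometric fixed points, so it is a connective
$P$-spectrum. By Nakayama's lemma, $A_i$ is connective as well.

The evaluation map from the completed smash product of $A_1$ and $A_2$ to
$S^\wedge_p$ is an underlying equivalence. By \ref{Segal} it is an
equivalence. For the uncompleted smash product, connectivity then gives
$$
\pi_0^P(A_1\wedge A_2)/p\;\cong\;\pi_0^P(S)/p .
$$
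In particular, there is a class $z\in\pi_0^P(A_1\wedge A_2)$ whose underlying
Hurewicz image in $H_0(A_1\wedge A_2)\cong\F_p$ is nonzero.

For connective $P$-spectra, the zeroth homotopy Mackey functor of a smash
product is the box product of those of the factors. So $z$ is a sum of terms
$$
\operatorname{tr}_Q^P(a_1\wedge a_2),\qquad a_i\in\pi_0^Q(A_i).
$$
The $p$-group $P$ acts trivially on a one dimensional $\F_p$-vector space.
Hence the Hurewicz image of such a term is a multiple of $[P:Q]$, and only
the terms with $Q=P$ contribute. We conclude that some
$a_1\in\pi_0^P(A_1)$ has nonzero Hurewicz image.

This class is an equivariant map $S^V\to A$ which is an isomorphism on
underlying homology. Both spectra are bounded below, so the map is an
underlying equivalence after $p$-completion. This proves Theorem \ref{D}.
\qed

\section{Proof of Theorem \ref{A}}

\begin{prop}\label{adjoint}
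Let $G$ be a finite loop space and $K\to BG$ a map from a finite complex.
The pullback of $D_G$ to $K$ comes from a stable vector bundle.
\end{prop}

\begin{proof}
Let $h_p$ be the $p$-completion of $h$. The group $h^0(K)$ is finitely
generated, so it injects into
$\prod_p h^0(K)\otimes\Z_p=\prod_p h_p^0(K)$. It is therefore enough to show,
for each prime $p$, that the image
$$
o_p\in h_p^0(BG)
$$
of $o(D_G)$ is zero.

Let $G'\subset G$ be the preimage of a Sylow $p$-subgroup of $\pi_0G$. As a
spectrum with left $G$-action, $S[G]$ is coinduced from $S[G']$. Hence $D_G$
restricts to $D_{G'}$. Restriction to $BG'$ is injective on $h_p^0$, by the
transfer. So we may assume that $\pi_0G$ is a $p$-group.

Let $\Gamma$ be the associated $p$-compact group. The map
$S[G]\to S[\Gamma]$ is a $p$-adic equivalence of ring spectra. Pullback
therefore identifies $p$-complete spectra over $B\Gamma$ with those over $BG$,
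and it carries $D_\Gamma$ to the completion of $D_G$. Also
$h_p^0(B\Gamma)\cong h_p^0(BG)$, so we may regard $o_p$ as a class on
$B\Gamma$.

We claim that $\rho^*o_p=0$ for every finite $p$-group $P$ and every map
$\rho\colon BP\to B\Gamma$. Let $\ell$ be the orientation line bundle of
$D_G$. It is pulled back from $B\pi_0G$, so it is defined over $B\Gamma$.
The oriented fibration $D_G\wedge S^{-\ell}$ has the same obstruction as
$D_G$. After a shift it is classified by a map to the universal cover $BSF$
of $BF$. Completing this map gives
$$
\delta\colon B\Gamma\to BSF^\wedge_p ,
$$
and $o_p$ is the composite of $\delta$ with
$BSF^\wedge_p\to\Omega^\infty h_p$.

Now $BSF^\wedge_p$ is the universal cover of
$B\operatorname{Aut}(S^\wedge_p)$. Theorem \ref{D} says that $\delta\rho$,
viewed as a map into the latter space, classifies the completed spherical
fibration of the virtual bundle $V-\ell$, shifted to dimension zero.
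In particular $V-\ell$ is orientable. The deck transformations of the
universal cover of an $H$-space are homotopic to the identity. It follows
that $\delta\rho$ factors up to homotopy as
$$
BP\to BSO\to BSF^\wedge_p .
$$
The composite $BSO\to\Omega^\infty h_p$ is null, and the claim follows.

Finally, take $N$ and $P_j$ as in \ref{DW}(3), and consider
$$
h_p^0(B\Gamma)\to h_p^0(BN)\to\lim_j h_p^0(BP_j).
$$
The first map is injective by the transfer. The kernel of the second is
$\lim^1_j h_p^{-1}(BP_j)$. Each group $h_p^{-1}(BP_j)$ is the inverse limit,
over the finite skeleta of $BP_j$, of finitely generated $\Z_p$-modules.
So we have a tower of compact groups and continuous homomorphisms, and its
$\lim^1$ vanishes. By the claim, $o_p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \ref{spivak}, the obstruction for the Spivak fibration of $X$ is the
pullback of $o(D_H)-o(D_G)$. By \ref{adjoint}, it vanishes on a finite complex
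dominating $X$. Hence it vanishes on $X$.
\end{proof}

\begin{cor}\label{product}
For any biquotient $X$, the product $X\times S^2\times S^3$ is homotopy
equivalent to a closed smooth manifold.
\end{cor}

\begin{proof}
The space $X\times S^3$ is homotopy finite, by the product formula for the
finiteness obstruction \cite{Gersten}. By Theorem \ref{A}, the Poincar\'e pair
$X\times S^3\times(D^3,S^2)$ is the target of a smooth normal map of degree
one. The pair has dimension at least six, and the inclusion of its boundary is
an isomorphism on fundamental groups. Wall's $\pi$-$\pi$ theorem
\cite[thm.~3.3]{Wall_book}, in its version for ordinary homotopy equivalences,
shows that the pair is homotopy equivalent to a compact manifold with
boundary. Take the boundary.
\end{proof}

\section{Proof of Theorem \ref{B}}

Since $X$ is simply connected, it is homotopy finite and coincides with its
finite cover $(G_0)_{hH_0}$. So we may assume that $G$ and $H$ are connected.

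The next lemma adapts the usual proof that a circle action without fixed
points forces the signature to vanish.

\begin{lem}\label{signature}
Suppose that $n$ is divisible by four and $\rank H\ne\rank G$. Then $X$ has
signature zero, and $H^n(BH;\Q)\to H^n(X;\Q)$ is zero.
\end{lem}

\begin{proof}
Let $l$ and $m$ be the ranks of $H$ and $G$. The fibration $X\to BH$ is pulled
back from the diagonal of $BG$. So $X$ has a rational model
$$
\Q[x_1,\dots,x_l]\otimes\Lambda(v_1,\dots,v_m),\qquad dx_i=0,\quad dv_j=f_j(x),
$$
in which the $x_i$ are generators of $H^*(BH;\Q)$ and $v_j$ has degree
$2e_j-1$. The quotient $\Q[x]/(f_1,\dots,f_m)$ is a summand of $H^*(X;\Q)$, so
it is finite dimensional. Hence $l\le m$, and by hypothesis $l<m$.

Choose $c\in\Q^m$ outside the image of
$f\colon\mathbb C^l\to\mathbb C^m$. Adjoin a polynomial generator $t$ of
degree two, and perturb the differential to
$$
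Dv_j=f_j(x)-c_jt^{e_j},\qquad Dx_i=Dt=0 .
$$
By homogeneity, the polynomials $Dv_j$ have no common zero with $t\ne0$.
The Nullstellensatz shows that a power of $t$ is a boundary, and so
annihilates the cohomology of $D$.

Filter by powers of $t$. This gives a multiplicative spectral sequence with
$E_2=\Q[t]\otimes H^*(X;\Q)$, which degenerates at a finite stage. Invert $t$.
The pages then take the form $\Q[t^{\pm1}]\otimes B_r$, where
$$
B_2=H^*(X;\Q),\qquad B_{r+1}=H(B_r,\partial_r),\qquad B_r=0\ \text{ for } r\gg0 .
$$
Here $\partial_r$ is a derivation of degree $1-r$.

Let $\int\colon B_2\to\Q$ be evaluation on $[X]$. Suppose inductively that
$\int$ is defined on $B_r$, and that $(a,b)\mapsto\int ab$ is nondegenerate.
Since $\partial_r$ lowers degree and $B_r$ vanishes above degree $n$, we have
$\int\circ\,\partial_r=0$. So $\partial_r$ is self-adjoint up to sign, and its
image is the orthogonal complement of its kernel. Consequently $\int$ induces
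a nondegenerate form on $B_{r+1}$ with the same signature in degree $n/2$.

As $B_r$ is eventually zero, the signature of $X$ is zero. An element
$a\in\Q[x]$ is a cycle on every page, and $\int a$ is the same on every page.
Therefore $\int a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $n\le4$. If $n\le 3$, then $X$ is a point or a sphere.
If $n=4$, then $X$ is rationally elliptic, so its second Betti number is at
most two \cite[\S32]{FHT}. The homotopy type of $X$ is determined by its
intersection form, and every unimodular form of rank at most two belongs to a
closed simply connected smooth four-manifold.

Now let $n\ge5$. Since $BH$ is simply connected of finite type, there is an
$(n+1)$-connected map $K\to BH$ from a finite complex. The map $X\to BH$
factors through $K$. By \ref{spivak} and \ref{adjoint}, the Spivak fibration
of $X$ has a reduction $\xi$ which is pulled back from a stable vector bundle
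over $K$. Transversality gives a smooth normal map $M\to X$ of degree one
with target bundle $\xi$.

We apply simply connected surgery \cite[chs.~II, V]{Browder_book}. The normal
map is normally bordant to a homotopy equivalence if its obstruction in
$L_n(\Z)$ is zero. For odd $n$ this group vanishes. For even $n$, every
element is realized by a smooth plumbing bounded by a homotopy sphere.
Cone off the boundary of the plumbing realizing the negative of the
obstruction, and take the connected sum with $M$. This cancels the
obstruction, and the surgeries can be done smoothly away from the cone point.
The first assertion follows.

If $n$ is divisible by four, the obstruction is
$(\operatorname{sign}M-\operatorname{sign}X)/8$, and
$\operatorname{sign}M=\langle L(-\xi),[X]\rangle$ by Hirzebruch's theorem.
By our choice of $\xi$, the class $L(-\xi)$ is in the image of $H^*(BH;\Q)$.
If the ranks differ, then both signatures are zero by \ref{signature}.
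\end{proof}

\section{Proof of Theorem \ref{C}}

We start from the fibration
$$
\HP^2\to B\big(Sp(2)\times Sp(1)\big)\to BSp(3),
$$
and write $u\colon B'\to B$ for its projection. The rationalizations of $B'$
and $B$ are products of spaces $K(\Q,4i)$. Each therefore has a
self-equivalence which is multiplication by $3^i$ on $H^{4i}$. Maps into
$B_\Q$ are determined by their effect on cohomology, so these two
self-equivalences commute with $u_\Q$ up to homotopy. A choice of homotopy
gives an automorphism $\psi$ of the arrow $u_\Q$.

Define the arrow $BH\to BG$ to be the homotopy pullback of
$$
\begin{CD}
u_{(2)} @>>> u_\Q @>\psi>> u_\Q @<<< u[\tfrac12] .
\end{CD}
$$
On $\pi_{4i}\otimes\Q$, the map $\psi$ is multiplication by $3^i$, which is a
$2$-local unit. The Mayer--Vietoris sequence shows that $BH$ and $BG$ have the
same homotopy groups as $B'$ and $B$, and that the two projections from the
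pullback are localizations. In particular, the loop spaces $H$ and $G$ are
simply connected and have finitely generated total homology. They are
therefore finite loop spaces.

The fiber $X=G/H$ is the corresponding pullback of localizations of $\HP^2$.
It is simply connected, with homology $\Z$ in degrees $0,4,8$ and zero
otherwise. So it is a homogeneous space, and
$$
X\simeq S^4\cup_\beta e^8 .
$$
Let $x$ generate $H^4(X;\Z)$. By duality, $x^2$ generates $H^8(X;\Z)$.
Write $\nu\in\pi_3^s\cong\Z/24$ for the Hopf class, and keep the letter
$\beta$ for the stable class of the attaching map.

\begin{lem}\label{attaching}
In $\pi_3^s\otimes\Z_{(2)}\cong\Z/8$ we have $\beta=\pm3\nu$.
\end{lem}

\begin{proof}
Let $a\colon X\to\HP^2_{(2)}$ and $b\colon X\to\HP^2[\frac12]$ be the two
localization maps, and let $y$ generate $H^4(\HP^2;\Z)$. The class $y$ is the
restriction of a class on $B'$, so $\psi$ multiplies it by $3$. Hence
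$b^*y=3a^*y$ rationally.

Write $a^*y=sx$. Then $s$ is a unit of $\Z_{(2)}$ and $3s$ is a unit of
$\Z[\frac12]$. It follows that $s=\pm\frac13$. The map $a$ has degree $s$ on
the $4$-cell and degree $s^2$ on the $8$-cell. Thus $s\beta=\pm s^2\nu$ after
localizing at $2$. Since $\frac13\equiv3 \bmod 8$, the lemma follows.
\end{proof}

Suppose that $X$ is homotopy equivalent to a closed smooth manifold $M$.
Orient $M$ so that $x^2[M]=1$. The stable normal bundle of $M$ restricts on
$S^4$ to $\lambda$ times a generator of $\pi_4(BO)\cong\Z$, for some integer
$\lambda$. Then
$$
p_1(M)=\pm2\lambda x ,
$$
and the Thom spectrum of this restriction has two cells, attached by
$\pm\lambda\nu$. By Atiyah duality, this Thom spectrum is a shift of the dual
of $S^4\cup_\beta e^8$. So $\beta=\pm\lambda\nu$, and \ref{attaching} gives
$$
\lambda\equiv\pm3 \bmod 8 .
$$

On the other hand, $M$ is a spin manifold of signature one. The signature
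theorem reads $7p_2[M]-p_1^2[M]=45$. Eliminating $p_2$, we find
$$
\widehat A(M)=\frac{7p_1^2[M]-4p_2[M]}{5760}
=\frac{p_1^2[M]-4}{896}=\frac{\lambda^2-1}{224}.
$$
The $\widehat A$-genus of a closed spin manifold is an integer, whereas
$\lambda^2-1\equiv8\bmod16$. This contradiction proves Theorem \ref{C}. \qed

\section{Appendix: a finiteness criterion}

Let $P$ be a finite $p$-group. In this section spaces are based, Borel
constructions are reduced, and homology is reduced with coefficients in
$\F_p$. The word \emph{finite}, applied to homology, refers to the sum over
all degrees.

\begin{defn}
A based $P$-CW complex $Y$ has the \emph{Smith property} if
\begin{itemize}
\item $H_*(Y^Q)$ is finite for each subgroup $Q$, and
\item $H_*\big((Y^Q/Y^R)_{h(R/Q)}\big)$ is finite whenever $Q\subset R$ has
index $p$.
\end{itemize}
\end{defn}

If two terms of a cofibration sequence have this property, then so does the
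third. Note that $Y$ is not assumed to be finite dimensional. In \S4 the next
result is applied after adding a disjoint basepoint.

\begin{prop}\label{finite}
If $Y$ has the Smith property, then the $p$-completion of $\Sigma^\infty Y$
belongs to $\T$.
\end{prop}

We need two lemmas. The first is a variant of the usual argument with
products of Bocksteins, and uses the following results of Serre \cite{Serre}
on a finite $p$-group $W$. Call an element of $H^*(BW)$ a \emph{Bockstein
product} if it has the form $\beta u_1\cdots\beta u_r$ with each
$u_i\in H^1(BW)$ nonzero.
\begin{enumerate}
\item[(a)] If $W$ is not elementary abelian, then some Bockstein product is
zero.
\item[(b)] Let $W$ be elementary abelian, and let $\Lambda\subset H^*(BW)$ be
the polynomial algebra on $\beta H^1(BW)$. Every nonzero homogeneous ideal of
$\Lambda$ which is stable under the reduced powers (the Steenrod squares, if
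$p=2$) contains a Bockstein product.
\end{enumerate}

\begin{lem}\label{cyclic}
Let $Z$ be a based $W$-space with $H_*(Z)$ finite. If $H_*(Z_{hC})$ is finite
for every subgroup $C$ of order $p$, then $H_*(Z_{hW})$ is finite.
\end{lem}

\begin{proof}
We use induction on the order of $W$, which we may assume exceeds $p$.
Put $M=H^*(Z_{hW})$. It is finite in each degree.

A nonzero $u\in H^1(BW)$ defines a complex character $L$ with Euler class
$\beta u$. The unit circle $S(L)$ has two equivariant cells, both with
isotropy group $\ker u$. By induction, $(Z\wedge S(L)_+)_{hW}$ has finite
homology. The Gysin sequence shows that multiplication by $\beta u$ is
bijective on $M$ in large degrees. It is therefore enough to find a Bockstein
product which annihilates $M$.

If $W$ is not elementary abelian, use (a). Otherwise $M$ is a finitely
generated module over $\Lambda$, which has at least two generators. We have
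just seen that the dimensions of the groups $M^i$ are bounded. So the
annihilator $I\subset\Lambda$ of $M$ is nonzero.

Let $\mathcal P$ be the total reduced power. It is bijective on the degreewise
completion of $M$, and $\mathcal P(s)\mathcal P(m)=\mathcal P(sm)=0$ for
$s\in I$ and $m\in M$. Hence $I$ is stable under the reduced powers, and (b)
applies.
\end{proof}

\begin{lem}\label{cells}
Let $E$ be a bounded below $p$-complete spectrum with $W$-action such that
$H_*(E_{hW})$ is finite. Then $E$ is built by finitely many cofibration
sequences from shifts of $S[W]^\wedge_p$.
\end{lem}

\begin{proof}
If $E\ne0$, let $\pi_jE$ be its lowest nonzero homotopy group. By completeness
$\pi_j(E)/p\ne0$. The augmentation ideal of $\F_p[W]$ is nilpotent, so
$$
H_j(E_{hW})\cong\pi_j(E)\otimes_{\Z[W]}\F_p\ne0 .
$$
An element of $\pi_jE$ with nonzero image in this group defines a map
$\Sigma^jS[W]^\wedge_p\to E$. Passing to the cofiber lowers the total
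dimension of $H_*(E_{hW})$ by one. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of \ref{finite}]
List the conjugacy classes of subgroups of $P$ as $(Q_1),\dots,(Q_k)$, with
nonincreasing orders. Let $Y_i\subset Y$ consist of the basepoint together
with the points whose isotropy group lies in one of the first $i$ classes.
We show by induction that $Y_i$ has the Smith property and that the completion
of $\Sigma^\infty Y_i$ lies in $\T$. This is trivial for $Y_0=*$.

For the inductive step put $Q=Q_i$, let $N$ be its normalizer, and set
$W=N/Q$. Then
$$
Y_i/Y_{i-1}\cong P_+\wedge_N Z,\qquad\text{where } Z=(Y/Y_{i-1})^Q ,
$$
and $W$ acts freely on $Z$ away from the basepoint. The space $Y/Y_{i-1}$ has
the Smith property, and a subgroup properly containing $Q$ fixes only its
basepoint. So $Z$ satisfies the hypotheses of \ref{cyclic}, and $H_*(Z_{hW})$
is finite.

Spectra with $W$-action can be identified with free $W$-spectra. Inflating to
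$N$ and inducing to $P$ gives an exact functor from these to $P$-spectra. It
preserves $p$-adic equivalences, it takes $S[W]$ to $S[P/Q]$, and it takes
$\Sigma^\infty Z$ to $\Sigma^\infty(Y_i/Y_{i-1})$. By \ref{cells}, the
completion of the last spectrum lies in $\T$. Hence so does the completion of
$\Sigma^\infty Y_i$.

It remains to see that $P_+\wedge_N Z$ has the Smith property. The fixed set
of a subgroup $Q'$ is a finite wedge of copies of $Z$, one for each conjugate
of $Q$ containing $Q'$. So it has finite homology. If $Q'\subset R'$ has index
$p$, then $R'/Q'$ permutes these copies. A free orbit of copies contributes
$H_*(Z)$ to the Borel homology. A copy which is preserved either lies in the
fixed set of $R'$, or is acted on through a subgroup $C$ of $W$ of order $p$.
In the latter case it contributes $H_*(Z_{hC})$. All of these contributions
are finite, and the induction is complete.
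\end{proof}

\end{document}
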